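# An effective medium law for the density of states of random spring networks with arbitrary applied stress

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the random block matrix that models the Hessian of jammed soft spheres with applied stress. Its spectral distribution is known to approach a translated Marchenko–Pastur law when first the number of particles and then the dimension $d$ diverge. We prove that in every dimension the mean integrated density of states is within $C/\sqrt d$ of the solution of an effective medium equation, uniformly in the energy. The constant is absolute: it does not depend on the contact graph, its size, the stiffnesses or the stresses. The bound resolves the singularities of the translated law. On random regular graphs the hypostatic delta function becomes a semicircle of width of order $d^{-1/2}$, which merges with the band at an explicit stress. The isostatic divergence becomes a peak of height of order $d^{1/3}$, described by a cubic equation.

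*Subjects:* amorphous solids, elastic networks, random matrices, coherent potential approximation.

## 1 Introduction

The vibrations of an amorphous solid near jamming depend mainly on the connectivity $Z$ and on the stress carried by the contacts. At the isostatic value $Z=2d$ the density of states (DOS) has a plateau reaching zero frequency [1]. Compression softens the low modes and tension stiffens them [2]. Below the isostatic point, weak stabilizing interactions lift the floppy modes into a peak [3]. In [4] these effects are treated by an effective medium approximation on a diluted lattice.

In [5] Parisi modeled the unstressed Hessian by a Laplacian block matrix with independent random contact directions. For $d\to\infty$ at fixed $t=Z/d$ he obtained the Marchenko–Pastur law [6]. Low dimensions are examined in [7]. For Erdős–Rényi graphs the same limit was conjectured in [8] and proved in [9]; see also [10].

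In [11] Pernici added a stress $c/d$ on each contact. He showed that the limit $N\to\infty$, followed by $d\to\infty$ at fixed $t$ and $c$, translates the law by $ct$. The translated law has an atom for $t<2$ and a divergent density for $t=2$. His simulations show instead peaks of finite width, which broaden with the stress and eventually merge with the band. The limit theorem gives no information on these scales.

Effective medium equations are known to be exact for certain models with infinitely many components per site [12]. They also appear in random matrix theory as deterministic equivalents [13]. Bounds for distribution functions are obtained in [14, 15] from Hölder continuity of the limiting law. No such regularity holds uniformly here, since the peaks become arbitrarily narrow.

In this paper we compare the two distribution functions without any regularity assumption, with an error that depends only on $d$ (Theorem 1). The result of [11] follows for all almost regular graphs and any number of particles. We then determine the shape of the peaks on random regular graphs (Theorem 2). The proof interpolates between one system and two independent smaller ones, an idea due to Guerra and Toninelli in spin glasses [16]. The energy resolution is a matrix, chosen by minimizing a log-determinant, as in operator scaling [17].

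Section 2 contains the model and the general bound. Section 3 treats uniform stress and discusses the peaks under tension.

## 2 A random block matrix model for a stressed network

Take $N$ particles and a finite set $\mathcal E$ of contacts. For $e=(i,j)$ let $v_e\in\mathbb R^N$ have entries $1$ at $i$, $-1$ at $j$ and $0$ elsewhere. A contact has direction $n_e$, stiffness $\hat k_e$ and stress coefficient $c_e$. It contributes
$$v_ev_e^T\otimes\big[\hat k_e\,n_en_e^T+c_e(I_d-n_en_e^T)\big]$$
to the Hessian [2]. With $A=\sum_e c_ev_ev_e^T$ and $k_e=\hat k_e-c_e$, the Hessian is
$$L=A\otimes I_d+\sum_{e\in\mathcal E}k_e\,b_eb_e^T,\qquad b_e=v_e\otimes n_e. \tag{2.1}$$
The $n_e$ are independent and uniform on the unit sphere of $\mathbb R^d$. The model of [11] has $\hat k_e=1$ and $c_e=c/d$.

In this section $A$ is any real symmetric matrix, the $v_e$ are any nonzero real vectors, and the $k_e$ are any nonzero real numbers. Let $F(\lambda)$ be the fraction of eigenvalues of $L$ in $(-\infty,\lambda]$. The effective medium equations are, for $\operatorname{Im}z>0$,
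$$M=\Big(A-z+\frac1d\sum_e\frac{v_ev_e^T}{w_e}\Big)^{-1},\qquad w_e=\frac1{k_e}+v_e^TMv_e . \tag{2.2}$$
We show below that they have a unique solution with all $\operatorname{Im}w_e>0$, and that $N^{-1}\operatorname{tr}M(z)=\int(x-z)^{-1}d\nu(x)$ for a probability measure $\nu$.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $N$, $d$, $A$, $(v_e)$ and $(k_e)$,*
$$\sup_{\lambda\in\mathbb R}\big|\mathbb EF(\lambda)-\nu((-\infty,\lambda])\big|\le \frac C{\sqrt d}. \tag{2.3}$$
*If $|\mathcal E|\le N^2/2$, the same bound holds for $F$ itself, with $C+2$ in place of $C$, with probability at least $1-4\sqrt d\,e^{-4d}$.*

We may assume $d\ge2$. For an integer $r$, let $L_r$ be the matrix (2.1) in dimension $D=rd$, with every contact replaced by $r$ copies with independent directions. We label the copies by $f$ and write $\nu_r$ for the mean spectral distribution of $L_r$. We first show that $\nu_r\to\nu$, and then bound the change of $\nu_r$ when $r$ doubles.

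We use the Poincaré inequality on spheres. A smooth complex function of independent uniform unit vectors, each in a space of dimension at least $D\ge2$, satisfies
$$\operatorname{Var}\varphi\le\frac2D\,\mathbb E|\nabla\varphi|^2. \tag{2.4}$$

### 2.1 Infinite dimension at fixed network

We need complex parameters. Let $\Omega$ be complex symmetric with $\operatorname{Im}\Omega\succ0$, and let $a_e\ne0$ with $\operatorname{Im}a_e\ge0$. Put
$$G=\Big((A-\Omega)\otimes I_D+\sum_f a_f^{-1}b_fb_f^T\Big)^{-1},\qquad q_f=a_f+b_f^TG^fb_f,$$
where $G^f$ omits the term $f$. Let $\tau$ be the normalized partial trace over $\mathbb R^D$.

**Lemma 1.** *Equations (2.2), with $\Omega$ in place of $z$ and $a_e$ in place of $1/k_e$, have a unique solution with all $\operatorname{Im}w_e>0$. As $r\to\infty$, $\mathbb E\,\tau G\to M$ and $\mathbb E\,q_f^{-1}\to w_e^{-1}$ for each copy $f$ of $e$, locally uniformly in $(\Omega,a)$.*

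*Proof.* The argument is the classical one of [6]. Constants here may depend on the network. Both $G$ and $G^f$ have norm at most $\|(\operatorname{Im}\Omega)^{-1}\|$. The Sherman–Morrison formula gives
$$a_f^{-1}Gb_f=\frac{G^fb_f}{q_f},\qquad \frac1{q_f}=\frac1{a_f}-\frac{b_f^TGb_f}{a_f^2}. \tag{2.5}$$
In particular $1/q_f$ is bounded.

Removing or resampling one direction changes $\tau G$ by $O(1/D)$. By the Efron–Stein inequality its entries have variance $O(r/D^2)\to0$. Take a subsequence along which $\mathbb E\,\tau G\to M$, and define $w_e=a_e+v_e^TMv_e$. By (2.4), applied to $n_f$, we have in $L^2$
$$q_f\to w_e,\qquad D\,\tau(G^fb_fb_f^T)\to Mv_ev_e^T.$$
Apply $\mathbb E\,\tau$ to the identity
$$I=G\big((A-\Omega)\otimes I_D\big)+\sum_fq_f^{-1}G^fb_fb_f^T .$$
The limit is the equation for $M$. Since $\operatorname{Im}w_e\ge0$, that equation gives $\operatorname{Im}M\succ0$, and hence $\operatorname{Im}w_e>0$.

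For uniqueness we use a contraction argument (compare [18]). Put $\beta_e=\operatorname{Im}w_e$ and
$$\Gamma=\frac1d\sum_e\frac{\beta_e}{|w_e|^2}\,v_ev_e^T. \tag{2.6}$$
From $\operatorname{Im}M=M(\operatorname{Im}\Omega+\Gamma)M^*$ we get
$$\frac1d\sum_{e'}|v_e^TMv_{e'}|^2\frac{\beta_{e'}}{|w_{e'}|^2}<\beta_e .$$
Two solutions satisfy
$$w_e-\tilde w_e=\frac1d\sum_{e'}(v_e^TMv_{e'})(v_{e'}^T\tilde Mv_e)\frac{w_{e'}-\tilde w_{e'}}{w_{e'}\tilde w_{e'}}.$$
By Cauchy–Schwarz, $\max_e|w_e-\tilde w_e|(\beta_e\tilde\beta_e)^{-1/2}$ would be strictly smaller than itself unless it is zero. The whole proof also applies along convergent sequences of parameters, which gives local uniformity. ∎

The measures $\nu_r$ have bounded second moments. Taking $\Omega=z$ and $a_e=1/k_e$, we conclude that they converge weakly to a probability measure $\nu$ with finite second moment and Stieltjes transform $N^{-1}\operatorname{tr}M(z)$.

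### 2.2 Doubling the dimension

Fix a real $\lambda$ and a real positive definite $N\times N$ matrix $\Lambda$. Set
$$\theta=\frac{100}d,\qquad \eta_e=\theta\,v_e^T\Lambda^{-1}v_e .$$
Let $B$ have columns $b_f$, and define
$$\mathcal K_r=\begin{pmatrix}(A-\lambda)\otimes I_D&B\\B^T&-\operatorname{diag}(1/k_f)\end{pmatrix},\qquad \mathcal Y=(\Lambda\otimes I_D)\oplus\operatorname{diag}(\eta_f),$$
$$\mathcal H_r=\mathcal Y^{-1/2}\mathcal K_r\mathcal Y^{-1/2}.$$
The off-diagonal block of $\mathcal H_r$ has columns $\theta^{-1/2}u_e\otimes n_f$, where the $u_e\in\mathbb R^N$ are unit vectors. We write the entries of its lower diagonal block as $-\alpha_e/\theta$, with $\alpha_e$ real. Put
$$\sigma_r=\int\operatorname{sgn}(x-\lambda)\,d\nu_r(x),\qquad \mu_r=\frac1{ND}\,\mathbb E\operatorname{tr}(1+\mathcal H_r^2)^{-1}.$$
The Schur complement of the lower block of $\mathcal K_r$ is $L_r-\lambda$. Sylvester's law of inertia therefore gives
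$$\frac1{ND}\,\mathbb E\operatorname{tr}\operatorname{sgn}\mathcal H_r=\sigma_r-\frac1{Nd}\sum_e\operatorname{sgn}k_e . \tag{2.7}$$
The last term does not depend on $r$. In the rest of Section 2, $C$ denotes absolute constants.

**Lemma 2.** *If $r$ is a power of two, then $|\sigma_1-\sigma_r|\le C\mu_r$.*

*Proof.* **Interpolation.** To compare $r$ with $2r$, work in $\mathbb R^{2D}=\mathbb R^D\oplus\mathbb R^D$ and group the $2r$ copies of each contact in pairs. Each pair is in one of two states:

- In state 0, its two directions are uniform unit vectors in the first and in the second summand respectively.
- In state 1, both are uniform unit vectors in $\mathbb R^{2D}$.

Given the states, all directions are independent. Call the resulting matrix $\mathcal H$. If all states are 0, it is the direct sum of two independent copies of $\mathcal H_r$. If all are 1, it is $\mathcal H_{2r}$.

**Changing one pair.** Let $z\in\{i,\,1+i,\,2i\}$. Fix a pair belonging to a contact $e$, with directions $n_1,n_2$, and fix the states of all other pairs. Let $\mathcal H^{(0)}$ be $\mathcal H$ without the two rows and columns of this pair. Let $\mathcal H^{(1)}$ be $\mathcal H$ without the row and column of $n_2$.

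Let $X_l$ be the $2D\times2D$ compression of $(\mathcal H^{(l)}-z)^{-1}$ to $u_e\otimes\mathbb R^{2D}$, and put
$$q_l=\alpha_e+\theta z+n_l^TX_{l-1}n_l,\qquad l=1,2.$$
The successive Schur complements are $-q_1/\theta$ and $-q_2/\theta$. With principal arguments,
$$\operatorname{tr}\arg(\mathcal H-z)=\operatorname{tr}\arg(\mathcal H^{(0)}-z)+\arg q_1+\arg q_2-2\pi . \tag{2.8}$$
The branch is fixed by continuity from $z=i\infty$.

Since $\operatorname{Im}z\ge1$, each of these resolvents $\mathcal G$ satisfies $\|\mathcal G\|\le1$ and $\mathcal G\mathcal G^*=\mathcal G^*\mathcal G\preceq\operatorname{Im}\mathcal G$. In particular
$$|X_{l-1}n_l|^2\le\operatorname{Im}q_l. \tag{2.9}$$
Define
$$w=\alpha_e+\theta z+\frac{\mathbb E\operatorname{tr}X_0}{2D},\qquad \beta=\operatorname{Im}w .$$
These numbers do not depend on the state of the chosen pair, and $D\beta\ge D\theta\ge100$. We claim that in either state, for $l=1,2$,
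$$\mathbb E|q_l-w|^2\le\frac{11\beta}D,\qquad |\mathbb Eq_l-w|\le\frac{3\beta}{D|w|}. \tag{2.10}$$

*Variance.* Let $V$ be the space in which $n_l$ is uniform, let $D'=\dim V$, and let $\bar q$ be the average of $q_l$ over $n_l$. By (2.4) and (2.9), the variance of $q_l$ over $n_l$ is at most $8\operatorname{Im}\bar q/D$.

Let $U$ be an isometry onto $u_e\otimes V$ and let $\mathcal G=(\mathcal H^{(l-1)}-z)^{-1}$. Then $\bar q=\alpha_e+\theta z+\operatorname{tr}(U^T\mathcal GU)/D'$. For any direction $n_h$ present in $\mathcal H^{(l-1)}$, with coordinate vector $\epsilon_h$ in the lower block,
$$\nabla_{n_h}\bar q=-\frac2{D'\sqrt\theta}\,(u_h\otimes I)^T\mathcal G\,UU^T\mathcal G\,\epsilon_h .$$
Hence
$$\sum_h|\nabla_{n_h}\bar q|^2\le\frac{4\,\|U^T\mathcal G\|_{\rm HS}^2}{\theta D'^2}\le\frac{4\operatorname{Im}\bar q}{\theta D'}\le\operatorname{Im}\bar q .$$
A second use of (2.4) gives $\operatorname{Var}q_l\le10\,\mathbb E\operatorname{Im}q_l/D$.

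*Mean.* Exchanging the two summands of $\mathbb R^{2D}$, together with the two members of every pair, preserves the law of $\mathcal H^{(0)}$. So the mean normalized trace of $X_0$ is the same on each summand and on the whole space. Thus $\mathbb Eq_1=w$, which proves (2.10) for $l=1$.

Next, $X_1=X_0-X_0n_1n_1^TX_0/q_1$. By (2.9),
$$|\mathbb Eq_2-w|\le\frac1D\,\mathbb E\frac{\operatorname{Im}q_1}{|q_1|}.$$
The right side is at most $1/D\le\beta/100$. Together with the variance bound, this proves the first part of (2.10) for $l=2$. Separating the event $|q_1-w|>|w|/2$ and using Chebyshev's inequality gives
$$\mathbb E\frac{\operatorname{Im}q_1}{|q_1|}\le\frac{2\beta}{|w|}+\frac{44\beta}{D|w|^2}\le\frac{3\beta}{|w|},$$
which proves the second part.

For any $q,w$ in the upper half-plane,
$$\Big|\arg q-\arg w-\operatorname{Im}\frac{q-w}w\Big|\le C\,\frac{|q-w|^2}{|w|^2}.$$
This follows from Taylor's formula if $|q-w|\le|w|/2$, and from the boundedness of the argument otherwise. By (2.8) and (2.10), changing the state of the pair changes $\mathbb E\operatorname{tr}\arg(\mathcal H-z)$ by at most $C\beta/(D|w|^2)$.

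The diagonal entry of $(\mathcal H-z)^{-1}$ in the row $f$ of $n_2$ is $-\theta/q_2$. By (2.10), $|q_2-w|\le\beta/2$ with probability at least $1/2$. So the mean imaginary part of this entry is at least $\theta\beta/(9|w|^2)$. As $D\theta=100r$, the change is at most
$$\frac Cr\,\mathbb E\operatorname{Im}\big[(\mathcal H-z)^{-1}\big]_{ff}, \tag{2.11}$$
where the expectation may be taken in either state.

**Summing over pairs.** Let each pair be in state 1 independently with probability $p$. Define
$$T_z(p)=\frac1{2ND}\,\mathbb E\operatorname{tr}\arctan\frac{\mathcal H-\operatorname{Re}z}{\operatorname{Im}z},\qquad \mu(p)=\frac1{2ND}\,\mathbb E\operatorname{tr}(1+\mathcal H^2)^{-1}.$$
Up to a constant, $T_z$ is the normalized mean of $\operatorname{tr}\arg(\mathcal H-z)$. Its derivative in $p$ is the sum of the mean changes due to the single pairs. Since $\operatorname{Im}(x-z)^{-1}\le C/(1+x^2)$, the bound (2.11) gives
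$$|T_z'(p)|\le\frac Cr\,\mu(p). \tag{2.12}$$

The function $\arctan x-\arctan(x-1)$ lies between two positive multiples of $(1+x^2)^{-1}$. So $J=T_i-T_{1+i}$ is comparable to $\mu$, and (2.12) gives $|J'|\le CJ/r$.

Now join the interpolations from $1$ to $2$, from $2$ to $4$, and so on up to the given power $r$. Since $\sum_j2^{-j}<\infty$, we have $\mu\le C\mu_r$ along the whole path. By (2.12), each $T_z$ changes by at most $C\mu_r$ in total. Finally,
$$\Big|\operatorname{sgn}x-\frac2\pi\Big(2\arctan x-\arctan\frac x2\Big)\Big|\le\frac C{1+x^2},$$
because the terms of order $1/x$ cancel at infinity. Applying this at both ends of the path and using (2.7) proves the lemma. ∎

### 2.3 Choice of the energy resolution

The quantities $\sigma_r$ do not depend on $\Lambda$, so we are free to choose it.

**Lemma 3.** *For Lebesgue almost every $\lambda$, $\ \inf_\Lambda\lim_{r\to\infty}\mu_r\le2\sqrt\theta$.*

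*Proof.* Apply Lemma 1 with $\Omega=\lambda+i\Lambda$ and $a_e=1/k_e+i\eta_e$. The upper block of $(\mathcal K_r-i\mathcal Y)^{-1}$ is the matrix $G$ of that lemma, and its remaining diagonal entries are $-1/q_f$. With $\Gamma$ as in (2.6), set
$$P=\Lambda^{1/2}(\operatorname{Im}M)\Lambda^{1/2},\qquad Q=\Lambda^{-1/2}\Gamma\Lambda^{-1/2}.$$
Then
$$\mu_r=\frac1{ND}\,\mathbb E\operatorname{tr}\big[\mathcal Y\operatorname{Im}(\mathcal K_r-i\mathcal Y)^{-1}\big]\longrightarrow\frac1N\operatorname{tr}(P+\theta Q).$$

We have $M^{-1}=X-iY$ with $X$ real symmetric and $Y=\Lambda+\Gamma$. Therefore
$$Y^{1/2}(\operatorname{Im}M)Y^{1/2}=\big(1+(Y^{-1/2}XY^{-1/2})^2\big)^{-1}\preceq I,$$
and $\operatorname{tr}PQ=\operatorname{tr}(\Gamma\operatorname{Im}M)\le N$. It follows that
$$\Big(\lim_r\mu_r\Big)^2\le\frac1N\operatorname{tr}(P+\theta Q)^2\le\frac1N\|P-\theta Q\|_{\rm HS}^2+4\theta . \tag{2.13}$$
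It remains to make $P-\theta Q$ small.

Let $\Psi_r(\Lambda)=D^{-1}\mathbb E\log|\det(\mathcal K_r-i\mathcal Y)|$. For a variation $\delta\mathcal Y$,
$$\delta\log|\det(\mathcal K_r-i\mathcal Y)|=\operatorname{tr}\big[\delta\mathcal Y\,\operatorname{Im}(\mathcal K_r-i\mathcal Y)^{-1}\big]. \tag{2.14}$$
Also $\delta\eta_e=-\theta\,v_e^T\Lambda^{-1}\delta\Lambda\,\Lambda^{-1}v_e$. By Lemma 1 the gradients of $\Psi_r$ converge locally uniformly. Hence $\Psi_r(\Lambda)-\Psi_r(I)$ converges to a $C^1$ function $\Psi$ with
$$\delta\Psi=\operatorname{tr}\big[(P-\theta Q)\,\Lambda^{-1/2}\delta\Lambda\,\Lambda^{-1/2}\big].$$

We show that $\Psi$ is bounded below. The sequence $\Psi_r(I)$ is bounded above by Hadamard's inequality, since the size and the squared Hilbert–Schmidt norm of the matrix are both $O(D)$. By (2.14), the modulus of the determinant increases with $\mathcal Y$. Replace $\mathcal Y$ by $\varepsilon I\oplus0$, where $\varepsilon$ is the least eigenvalue of $\Lambda$. The modulus becomes $|\det(L_r-\lambda-i\varepsilon)|\prod_e|k_e|^{-r}$, so
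$$\liminf_r\Psi_r(\Lambda)\ge N\int\log|x-\lambda|\,d\nu(x)-\frac1d\sum_e\log|k_e| .$$
The right side does not depend on $\Lambda$. By Fubini's theorem it is finite for almost every $\lambda$.

By Ekeland's principle [19], a $C^1$ function bounded below on a complete Riemannian manifold has points with arbitrarily small gradient. The positive definite matrices are complete in the metric $\|\Lambda^{-1/2}\delta\Lambda\,\Lambda^{-1/2}\|_{\rm HS}$. In this metric the gradient of $\Psi$ has norm $\|P-\theta Q\|_{\rm HS}$. The lemma follows from (2.13). ∎

*Proof of Theorem 1.* Take $\lambda$ as in Lemma 3, and not an atom of $\nu$ or $\nu_1$. Then $\sigma_1=1-2\mathbb EF(\lambda)$ and $\sigma_r\to1-2\nu((-\infty,\lambda])$. Lemmas 2 and 3 give (2.3) at such points, and right continuity gives it everywhere.

Changing one direction changes $F(\lambda)$ by at most $1/(Nd)$. If $|\mathcal E|\le N^2/2$, the bounded differences inequality gives
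$$\mathbb P\big(|F(\lambda)-\mathbb EF(\lambda)|>d^{-1/2}\big)\le2e^{-4d},$$
and likewise for left limits. Apply both bounds at the quantiles of $\mathbb EF$ of levels $j/\sqrt d<1$, $j\ge1$, and use monotonicity. ∎

## 3 Uniform applied stress

### 3.1 Almost regular networks

Let $\mathrm{MP}_t$ be the Marchenko–Pastur law whose Stieltjes transform satisfies $z=-1/m+t/(1+2m)$. Let $Z_i$ be the degree of particle $i$.

**Corollary.** *Let $d\to\infty$ along any sequence of simple graphs, with $\hat k_e=1$ and $\max_e|c_e|=O(1/d)$. Suppose that, for fixed $t>0$ and $c$,*
$$\frac1N\sum_i\Big(\Big|\frac{Z_i}d-t\Big|+\Big|\sum_{e\ni i}c_e-ct\Big|\Big)\to0 .$$
*Then the spectral distribution of $L$ converges weakly, in probability, to $\mathrm{MP}_t$ translated by $ct$.*

*Proof.* Delete the $o(Nd)$ contacts that meet a particle of degree above $2td$. This changes $L$ by $o(Nd)$ in trace norm and preserves the hypothesis.

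Put $\|X\|_2^2=N^{-1}\operatorname{tr}XX^*$ and let $\Delta$ be the graph Laplacian. Then $\|A-ct\|_2\to0$ and $\|\Delta/d-t\|_2\to0$. Let $m_0$ be the Stieltjes transform of the translated law, and let $w_0=1+2m_0$. We have
$$M^{-1}-\frac1{m_0}=(A-ct)+\frac1{w_0}\Big(\frac\Delta d-t\Big)+\frac1d\sum_e\Big(\frac1{w_e}-\frac1{w_0}\Big)v_ev_e^T,$$
$$w_e-w_0=v_e^T(M-m_0)v_e+O(1/d).$$
For large $\operatorname{Im}z$, all of $|w_e|$ and $|w_0|$ exceed $1/2$. The degree bound then shows that the last sum has norm at most $C_t\|M-m_0\|_2+o(1)$. Multiplying by $m_0M$ gives
$$\|M-m_0\|_2\le C_t(\operatorname{Im}z)^{-2}\|M-m_0\|_2+o(1).$$
So $N^{-1}\operatorname{tr}M\to m_0$ for large $\operatorname{Im}z$, and Theorem 1 concludes the proof. ∎

This contains the result of [11] for regular and Erdős–Rényi graphs. It needs no order of limits, no tree-like structure and no equality of the stresses.

### 3.2 Random regular graphs

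Take $\hat k_e=1$ and $c_e=c/d$ on a random regular graph of degree $Z=td\ge3$. Let $\rho_d$ be the spectral distribution in the limit $N\to\infty$. Define
$$s=\frac{tc^2}d .$$
Both $t$ and $c$ may depend on $d$.

**Theorem 2.** *Let $d\to\infty$ with $t\to t_0\in(0,\infty)$, and let $I$ be any bounded interval.*

*(a) If $s\to s_0<\infty$, then $\rho_d$, translated by $-ct$, converges weakly to the free convolution of $\mathrm{MP}_{t_0}$ with the semicircle law of variance $s_0$. Its Stieltjes transform satisfies*
$$\zeta=-\frac1m+\frac{t_0}{1+2m}-s_0m . \tag{3.1}$$
*For $s_0>0$ its support consists of two intervals if*
$$t_0<2\quad\text{and}\quad s_0<4\big(1-(t_0/2)^{1/3}\big)^3, \tag{3.2}$$
*and of one interval otherwise.*

*(b) If $t_0<2$, $c\ne0$ and $s\to0$, then with $\phi=1-t_0/2$,*
$$\rho_d\big(ct+\sqrt s\,I\big)\to\frac1{2\pi}\int_I\sqrt{(4\phi-\xi^2)_+}\,d\xi . \tag{3.3}$$

*(c) If $s\to0$, $|c|\,d^{1/4}\to\infty$ and $(t/2-1)s^{-1/3}\to\gamma\in\mathbb R$, then*
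$$s^{-1/3}\rho_d\big(ct+s^{2/3}I\big)\to\frac1\pi\int_I\operatorname{Im}g(\xi+i0)\,d\xi,$$
*where $g(\xi)$ is the unique root in the upper half-plane of*
$$2g^3+2\xi g^2-2\gamma g+1=0. \tag{3.4}$$

Parts (b) and (c) include any fixed $c\ne0$, which is the regime of [11].

*Proof.* **Reduction to the tree.** At fixed $d$, $Z$ and $c$, the matrix $L$ is bounded and its moments are local. So $\rho_d$ is also the limit along any regular graphs of diverging girth. These graphs can be chosen edge-transitive, because the residually finite group $\mathbb Z_Z*\mathbb Z_2$ acts transitively on the directed edges of the regular tree.

On an edge-transitive graph, uniqueness in (2.2) forces $w_e=w$. Write $k=1-c/d$, which tends to 1, and $\kappa=(c+1/w)/d$. Then $M=(\kappa\Delta-z)^{-1}$, and $m=N^{-1}\operatorname{tr}M$ is given by
$$m=\int\frac{d\pi(\ell)}{\kappa\ell-z},\qquad w=\frac1k+\frac2Z\int\frac{\ell\,d\pi(\ell)}{\kappa\ell-z}, \tag{3.5}$$
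where $\pi$ is the spectral distribution of $\Delta$. The imaginary part of the second equation gives
$$\frac2{Zd\,|w|^2}\int\frac{\ell^2\,d\pi(\ell)}{|\kappa\ell-z|^2}<1. \tag{3.6}$$
As in Lemma 1, this implies that (3.5) has at most one solution with $\operatorname{Im}w>0$, for any $\pi$ on $[0,2Z]$.

Both $w$ and, by (2.5), $1/w$ are bounded independently of $N$. So we may let $N\to\infty$ and take for $\pi$ the spectral measure of the tree. The resulting $m$ is the Stieltjes transform of a probability measure, whose distribution function is within $C/\sqrt d$ of that of $\rho_d$ by Theorem 1. This error is $o(1)$ in (a) and (b), and $o(s^{1/3})$ in (c). It therefore suffices to study $m$.

On the tree, the entry of $(\kappa\Delta-z)^{-1}$ at distance $j$ is $mx^j$. Square summability requires $|x|<(Z-1)^{-1/2}$, so $x\to0$. The resolvent equation at distances 0 and 1 gives
$$1+zm=\kappa Zm(1-x),\qquad x=\kappa m(1-x^2).$$
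The second integral in (3.5) equals $Zm(1-x)$. Put $\zeta=z-ct$ and $h=m(1-x)/w$. Eliminating $\kappa$ and $w$, we obtain the exact relations
$$1+\zeta m+s\,m^2(1-x^2)=th\Big(1-\frac{c\,m(1+x)}d\Big), \tag{3.7}$$
$$h=k\,m(1-x)(1-2h). \tag{3.8}$$
Cauchy–Schwarz applied to (3.6) gives
$$2t|h|^2\le1. \tag{3.9}$$

**Part (a).** Fix $\zeta$ with $\operatorname{Im}\zeta>0$. Then $m$ and $h$ are bounded, and $c/d\to0$. Every limit point satisfies $1+\zeta m+s_0m^2=t_0h$ and $h=m(1-2h)$, which is (3.1).

**Part (b).** Put $\zeta=\sqrt s\,\xi$ and $g=\sqrt s\,m$, so that $|g|\le1/\operatorname{Im}\xi$ and $cm/d\to0$. Every limit point satisfies
$$1+\xi g+g^2=t_0h,\qquad g(1-2h)=0.$$
If $g=0$, then $h=1/t_0$, which contradicts (3.9) because $t_0<2$. Hence $h=1/2$ and $g^2+\xi g+\phi=0$. This is the equation of the measure in (3.3).

**Part (c).** Put $\zeta=s^{2/3}\xi$ and $g=s^{1/3}m$. Since $s^{-1/6}d^{-1/2}\to0$, equations (3.7) and (3.8) become
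$$\frac{th-1}{s^{1/3}}=\xi g+(1-x^2)g^2+o(|g|),\qquad \frac{th-1}{s^{1/3}}=\gamma+o(1)-\frac{th}{2k(1-x)g}.$$
Equating them and using (3.9) shows that $g$ is bounded. The first equation then gives $th\to1$. Multiplying by $g$, we find that every limit point solves (3.4).

**Identification of the limits.** None of the three limiting equations has a real root when the spectral parameter is not real. The number of roots in the upper half-plane is therefore constant. For a large imaginary parameter the roots are approximately:

- in (a), $-1/\zeta$, $\,-\tfrac12+t_0/(2\zeta)$ and, if $s_0>0$, $-\zeta/s_0$;
- in (b), $-\phi/\xi$ and $-\xi$;
- in (c), $\pm i/\sqrt{2\xi}$ and $-\xi$.

In each case exactly one root lies in the upper half-plane. So the rescaled Stieltjes transforms converge, and the rescaled measures converge vaguely. In (a) the limit has mass one. In (b) and (c) it has a continuous density. This proves the three limit statements.

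**The support in (a).** A real root of (3.1) with $\zeta'(m)>0$ moves into the upper half-plane together with $\zeta$. The complement of the support is thus the image of the real intervals on which $\zeta'(m)>0$. With $u=-1/m$,
$$\zeta'(m)=\varphi(u)-s_0,\qquad \varphi(u)=u^2-\frac{2t_0u^2}{(2-u)^2},\qquad \varphi'(u)=2u\Big(1-\frac{4t_0}{(2-u)^3}\Big).$$
The two unbounded intervals of $\{\varphi>s_0\}$ give the exterior of the support. The only critical points of $\varphi$ are $0$, where $\varphi=0$, and $u_*=2-(4t_0)^{1/3}$, where $\varphi=u_*^3/2$. A third interval exists exactly when $s_0<u_*^3/2$, which is (3.2). ∎

### 3.3 Negative applied stress

For stretched springs put $c=R^2$, as in [11]. The DOS is $D(\omega)=2\omega\rho(\omega^2)$, where $\rho$ is the density of eigenvalues. The widths and heights below refer to the limiting profiles of Theorem 2.

For $t<2$, the semicircle (3.3) has mass $1-t/2$, which is the whole weight of the delta function. It is centered at $\omega=R\sqrt t$, with half-width and height
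$$\delta\omega=R\sqrt{\frac{2-t}{2d}},\qquad D_{\max}=\frac{\sqrt{2d(2-t)}}{\pi R}.$$
Half of this mass lies below $ct$. So the translated Marchenko–Pastur law does not satisfy any bound like (2.3) in the hypostatic case.

By (3.2), the peak merges with the band at
$$R^4=\frac{4d}t\Big(1-(t/2)^{1/3}\Big)^3 .$$
At $t=1.5$ and $d=3$ this formula gives $R\approx0.28$. The merging is illustrated in [11] by the cases $R=0.1$ and $R=0.3$. The comparison is only indicative, because $d$ is small and the graphs used there are not regular.

At fixed $R$, part (c) applies in the window $|Z-2d|=O(d^{2/3})$. At the isostatic point $\gamma=0$. Writing $g=a+ib$ with $b>0$, the condition that $\xi$ be real in (3.4) is $b^2=\sqrt a-a^2$. The largest value of $b$ is $2^{-4/3}\sqrt3$. The inverse square root divergence is therefore replaced by a peak of height
$$D_{\max}=\frac{\sqrt3}{2^{1/6}\pi}\Big(\frac dR\Big)^{1/3}.$$

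## 4 Conclusion

For independent random contact directions, the effective medium equations give the mean integrated DOS of any stressed network with error at most $C/\sqrt d$. The translated Marchenko–Pastur law is their leading order on almost regular graphs. On random regular graphs they also determine the shape of the hypostatic peak, the stress at which it joins the band, and the rounding of the isostatic singularity.

We do not know whether the exponent $1/2$ is optimal. The error cannot be smaller than order $1/d$: a single unstressed spring has an eigenvalue of weight $1/(2d)$ at a point where $\nu$ has no atom. Our bound concerns fractions of modes, so it does not exclude the rare negative eigenvalues observed under compression in [11]. Theorem 1 also covers graphs with fluctuating degrees, but we have computed the peak profiles only for regular ones.

## References

[1] C. S. O'Hern, L. E. Silbert, A. J. Liu and S. R. Nagel, Phys. Rev. E 68, 011306 (2003).

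[2] S. Alexander, Phys. Rep. 296, 65 (1998).

[3] M. Wyart, *On the rigidity of amorphous solids*, arXiv:cond-mat/0512155.

[4] E. DeGiuli, A. Laversanne-Finot, G. Düring, E. Lerner and M. Wyart, Soft Matter 10, 5628 (2014).

[5] G. Parisi, *Soft modes in jammed hard spheres (I)*, arXiv:1401.4413.

[6] V. A. Marchenko and L. A. Pastur, Math. USSR Sbornik 1, 457 (1967).

[7] F. P. C. Benetti, G. Parisi, F. Pietracaprina and G. Sicuro, Phys. Rev. E 97, 062157 (2018).

[8] G. M. Cicuta, J. Krausser, R. Milkus and A. Zaccone, Phys. Rev. E 97, 032113 (2018).

[9] M. Pernici and G. M. Cicuta, J. Stat. Phys. 175, 384 (2019).

[10] A. Dembczak-Kołodziejczyk and A. Lytova, Random Matrices Theory Appl. 11, 2250030 (2022).

[11] M. Pernici, *A random matrix model for the density of states of jammed soft spheres with applied stress*, arXiv:2404.07064.

[12] P. Neu and R. Speicher, *Rigorous mean field model for CPA: Anderson model with free random variables*, arXiv:cond-mat/9410064.

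[13] R. Speicher and C. Vargas, with an appendix by T. Mai, *Free deterministic equivalents, rectangular random matrix models, and operator-valued free probability theory*, arXiv:1110.1237.

[14] M. Banna and T. Mai, *Hölder continuity of cumulative distribution functions for noncommutative polynomials under finite free Fisher information*, arXiv:1809.11153.

[15] C. Chouard, *Quantitative deterministic equivalent of sample covariance matrices with a general dependence structure*, arXiv:2211.13044.

[16] F. Guerra and F. L. Toninelli, Commun. Math. Phys. 230, 71 (2002).

[17] L. Gurvits, J. Comput. Syst. Sci. 69, 448 (2004).

[18] J. W. Helton, R. Rashid Far and R. Speicher, Int. Math. Res. Not. 2007, rnm086.

[19] I. Ekeland, J. Math. Anal. Appl. 47, 324 (1974).
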